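\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\DB}{D_{\mathrm B}}
\newcommand{\ab}{\alpha_{\mathrm b}}
\newcommand{\thres}{\alpha_\circ}
\newcommand{\Qs}{Q_\star}
\newcommand{\defeq}{\triangleq}
\newcommand{\done}{\hfill\IEEEQEDclosed}

\begin{document}

\title{Asynchronous Communication:\\ Capacity of the Binary Symmetric Channel\\ and Suboptimality of Training at All Rates}
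\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A codeword is sent over a discrete memoryless channel at an unknown time in an exponentially long window, and rate is measured against the expected decoding delay. Tchamkerten, Chandar, and Wornell bounded the capacity of this model. New single-letter upper and lower bounds are established here. They show that neither earlier bound is tight, at any rate, for any channel without zero entries, unless the capacity vanishes.

The new bounds determine the capacity of the binary symmetric channel at all rates when the crossover probability is at most $1/4$, and at all rates up to $120/121$ of the synchronous capacity when it is arbitrary. The resulting formula is shown to hold if and only if an explicit inequality is satisfied; otherwise superposition codes do strictly better. The bounds also give the capacity of every very noisy channel to first order. Finally, training is shown to be strictly suboptimal at every rate strictly between zero and the synchronous capacity, for every channel without zero entries.
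\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{receiver} that listens for a rare, short burst of data has to notice the burst before it can decode it. In the model of \cite{TCW09,TCW}, a codeword of length $n$ starts at a time drawn uniformly from a window of length $A=e^{n\alpha}$, and the channel outputs noise at all other times. Rate is the message size divided by the expected time from the start of transmission to the decision. The asynchronous capacity $\alpha(R)$ is the largest exponent at which rate $R$ can be sustained reliably.

Tchamkerten, Chandar, and Wornell \cite{TCW} found $\alpha(R)$ when some output symbol cannot be produced by noise. For the other channels they gave bounds $\alpha_-(R)\le\alpha(R)\le\alpha_+(R)$, which can be far apart. They also proved that training is suboptimal at high rates, and asked what happens at lower rates.

Later work has dealt with neighboring problems. If delay only needs to be small with high probability, and rate is measured against the blocklength, capacity is known \cite{CTT,Pol}, as are finer asymptotics \cite{Pol,LT}. An expected delay is more demanding, because a missed codeword costs a delay of order $A$. False alarms and misses must then both be exponentially rare. The tradeoff between these two exponents was studied for slotted transmission in \cite{Wang,WCCW}, where constant composition codes are analyzed and training is shown to be suboptimal at all rates for a broad class of channels. Exact exponents of the constant composition ensemble were found in \cite{WM}; see also \cite{Mer}. These are statements about an ensemble, and the tradeoff for the best code is open. To our knowledge, the bounds of \cite{TCW} have remained the best available for $\alpha(R)$.

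The contributions of this paper are as follows.
\begin{itemize}
\item \emph{Lower and upper bounds, Theorems~\ref{ach} and~\ref{conv}.} The lower bound uses a superposition code followed by a common suffix. The upper bound accounts for the fact that a codebook of positive rate is harder to detect than a single codeword. For channels without zero entries, Corollary~\ref{general} gives $\alpha_-(R)<\alpha(R)<\alpha_+(R)$ whenever $\alpha(R)>0$.
\item \emph{Binary symmetric channel, Theorem~\ref{bsc}.} Capacity is determined for all rates if the crossover probability is at most $1/4$. This includes the main example of \cite{TCW}. For any crossover probability it is determined up to $120/121$ of the synchronous capacity, and this fraction is the best possible for our formula.
\item \emph{Very noisy channels, Theorem~\ref{noisy}.} For arbitrary alphabets, capacity is given by a closed form up to a factor that tends to one uniformly in the rate.
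\item \emph{Training, Theorem~\ref{train}.} For channels without zero entries, the question of \cite{TCW} is answered: training is suboptimal at all rates $0<R<C$.
\end{itemize}
We do not obtain a formula for every channel, and the two bounds are not claimed to agree in general.

Several ingredients are borrowed. A common suffix that guards against misses appears in the proof of \cite[Theorem~4]{TCW}, and a short marker that fixes the timing appears in \cite{CTW}. Superposition coding is due to Cover \cite{Cov}. The converse compares the channel with an auxiliary one through the telescoping identity of K\"orner and Marton \cite{KM}; see \cite{GN} for auxiliary receivers in general. Auxiliary channels chosen letter by letter occur in \cite{Mar,AZ,WW}, and the device of revealing a few random input letters is from \cite{Mon}. Here the auxiliary channel is steered by the posterior distribution of the next input letter, which lets the rate constraint enter the detection exponent.

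Section~\ref{notation} fixes notation and Section~\ref{model} the model. Section~\ref{results} states the results, Section~\ref{analysis} proves them, and Section~\ref{concl} lists what remains open.

\section{Notation and Preliminaries}\label{notation}

Logarithms are natural, $x^+\defeq\max\{x,0\}$, and $\cP^\cX$ is the set of distributions on $\cX$. For a channel $V$ we write $V_x$ for $V(\cdot|x)$, $PV$ for the output distribution under input $P$, and $I(P,V)$ for the mutual information. Conditional divergence is $D(V\|W|P)\defeq\sum_xP(x)D(V_x\|W_x)$, and $\DB$ is the binary divergence. The same letter denotes a channel or distribution and its memoryless extension.

The underlying channel is $Q$, with synchronous capacity $C>0$ and noise distribution $\Qs$. We call $Q$ \emph{positive} if it has no zero entries. The set $\cV$ consists of the channels $V$ with $V_x\ll Q_x$ for all $x$. Put
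\[
d(P)\defeq D(Q\|\Qs|P)=I(P,Q)+D(PQ\|\Qs),\qquad \thres\defeq\max_xD(Q_x\|\Qs).
\]
For $T\in\cP^\cY$ and $s\in[0,1]$ let
\[
c_s(T)\defeq\min_{T'\ll T}\{sD(T'\|T)+(1-s)D(T'\|\Qs)\}=-\ln\sum_{y:T(y)>0}T(y)^s\Qs(y)^{1-s}.
\]
The Chernoff information is $c(T)\defeq\max_sc_s(T)=\min_{T'}\max\{D(T'\|T),D(T'\|\Qs)\}$, and $m_1\defeq\max_xc(Q_x)$. If $T\ne\Qs$ and both have full support, the optimal $s$ is in $(0,1)$, both divergences equal $c(T)$ at the optimal $T'$, and $c(T)<D(T\|\Qs)$.

We use the following standard facts.

\begin{fact}[Types \cite{CK}]\label{types}
There are polynomially many joint types. If $x^n$ has type $P$, the output of a memoryless channel $W$ has conditional type $V$ with probability at most $e^{-nD(V\|W|P)}$.
\end{fact}

\begin{fact}[Blowing up \cite{Mar}]\label{blow}
Fix $\rho>0$. For $N\le n$, any product measure on $\cY^N$ gives probability $1-o(1)$, uniformly as $n\to\infty$, to the Hamming $n^{2/3}$-neighborhood of any set of probability at least $\rho$.
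\end{fact}

\begin{fact}[Change of measure]\label{com}
If $L=\ln(d\mu/d\mu')$, then $\mu(\cE\cap\{L\le\lambda\})\le e^\lambda\mu'(\cE)$ for every event $\cE$ and real $\lambda$.
\end{fact}

\section{Model and Performance Criterion}\label{model}

The model is that of \cite{TCW}. The alphabets $\cX$ and $\cY$ are finite, and $\cX$ contains an idle symbol $\star$ that codewords may use. One of $M\ge2$ codewords of length $n$ is sent from time $\nu$ on, where $\nu$ is uniform on $\{1,\dots,A\}$ and unknown to the receiver. At all other times the input is $\star$. The decoder, which may be randomized, stops at a stopping time $\tau\le A+n-1$ and declares a message $\phi$.

Let $\pr_{m,t}$ be the law given message $m$ and $\nu=t$, and let $\pr_\star$ be the law when every output is noise. The error probability and the delay are
\[
\max_m\frac1A\sum_{t=1}^A\pr_{m,t}(\phi\ne m)\qquad\text{and}\qquad\Delta\defeq\max_m\frac1A\sum_{t=1}^A\ex_{m,t}(\tau-t)^+ .
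\]

\begin{defn}[Asynchronous capacity]
A pair $(R,\alpha)$ is achievable if some sequence of codes has $(\ln A)/n\to\alpha$, $\liminf(\ln M)/\Delta\ge R$, and vanishing error probability. The supremum of the exponents achievable at rate $R$ is $\alpha(R)$.
\end{defn}

By a diagonal argument the achievable set is closed. Throughout, $0<R\le C$ and $\Qs(y)>0$ for all $y$. This amounts to $\thres<\infty$, the case left open by \cite[Theorem~4]{TCW}.

Let
\begin{equation}\label{ab}
\ab(R)\defeq\max_{P:I(P,Q)\ge R}\{d(P)-R\}=\max_{P:I(P,Q)\ge R}D(PQ\|\Qs).
\end{equation}
The two maxima agree because the linear function $d$ has a constrained maximizer with $I(P,Q)=R$: from any maximizer, move toward a point mass that maximizes $d$. This is the optimal exponent when rate is measured against the blocklength \cite{CTT,Pol}.

\begin{defn}[Design]
A design is a triple $\theta=(\delta,P,P')\in(0,1]\times\cP^\cX\times\cP^\cX$ with $I(P,Q)\ge R$.
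\end{defn}

Informally, the decoder usually stops after a prefix of length $\delta n$ and type $P$. The rest of the codeword has type $P'$ and serves only to prevent misses. In this notation, \cite[Theorems~2 and~3]{TCW} give the bounds
\begin{align*}
\alpha_-(R)&=\max_{P:I(P,Q)\ge R}c(PQ),\\
\alpha_+(R)&=\max_\theta\min\Big\{\delta(d(P)-R),\ \min_W\max\{D(W\|Q|P_2),D(W\|\Qs|P_2)\}\Big\},
\end{align*}
where $P_2=\delta P+(1-\delta)P'$.

\section{Main Results}\label{results}

Section~\ref{bounds} gives the two bounds and the cases in which they meet. Section~\ref{training} treats training.

\subsection{General Bounds on Asynchronous Capacity}\label{bounds}

Suppose the channel misbehaves during the prefix in a way that has exponent $a$, and that noise can imitate the resulting output with exponent $b$. Once the suffix is included, the relevant exponent is
\[
F_\theta(a,b)\defeq\min_{V'\in\cV}\max\big\{\delta a+(1-\delta)D(V'\|Q|P'),\ \delta b+(1-\delta)D(V'\|\Qs|P')\big\}.
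\]
Since a maximum dominates an average, for every $s\in[0,1]$
\begin{equation}\label{Fs}
F_\theta(a,b)\ge\delta\big(sa+(1-s)b\big)+(1-\delta)\sum_xP'(x)c_s(Q_x).
\end{equation}
Our two bounds differ only in the pairs $(a,b)$ inserted in $F_\theta$.

A \emph{layering} of $X\sim P$ is a sequence of finite random variables $U_0,\dots,U_k$ such that $U_0$ is constant, each $U_{j-1}$ is a function of $U_j$, and $X$ is a function of $U_k$. Let $Y$ be the output of $Q$ with input $X$. Let $Z$ be the output of a channel $V$ with input $U_k$, each row of which is absolutely continuous with respect to the corresponding row of $Q$. Define
\[
a(V)\defeq D(V\|Q|P_{U_k}),\qquad b(V)\defeq\max_{0\le j\le k}\Big\{D(P_{Z|U_j}\|\Qs|P_{U_j})-\big(R-I(X;Y|U_j)\big)^+\Big\}.
\]

\begin{thm}[Lower bound]\label{ach}
For every design $\theta$ and every layering,
\[
\alpha(R)\ge\min\Big\{\delta(d(P)-R),\ \min_VF_\theta\big(a(V),b(V)\big)\Big\}.
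\]
\end{thm}

The \emph{plain} layering has $k=1$ and $U_1=X$. It gives $b(V)=D(PV\|\Qs)+(I(P,V)-R)^+$, the expression familiar from constant composition codes \cite{WM,Mer}. Further layers group the codewords into clouds, which leaves fewer outputs for the noise to hit.

For the converse, let $Y$ and $Z$ be the outputs of $Q$ and $V\in\cV$ with input $X\sim\pi$, and put
\[
r(\pi,V)\defeq\max_{U-X-(Y,Z)}\big\{I(U;Z)+I(X;Y|U)\big\}.
\]
By Carath\'eodory's theorem $|\cX|+1$ values of $U$ suffice, so $r$ is continuous. It satisfies $I(\pi,Q)\le r(\pi,V)\le\ln|\cX|$.

A \emph{response} is a continuous map $v:\cP^\cX\to\cV$. Let $\Xi$ be the set of probability measures $\xi$ on $\cP^\cX$ such that
\begin{equation}\label{Xi}
\int\pi\,d\xi=P,\qquad\int r(\pi,v(\pi))\,d\xi\ge R .
\end{equation}
This set is weakly compact and contains the point mass at $P$. Define
\[
\bar a(v)\defeq\max_{\xi\in\Xi}\int D(v(\pi)\|Q|\pi)\,d\xi,\qquad\bar b(v)\defeq\max_{\xi\in\Xi}\int D(\pi v(\pi)\|\Qs)\,d\xi .
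\]

\begin{thm}[Upper bound]\label{conv}
If $\alpha(R)>0$, there is a design $\theta$ such that
\[
\alpha(R)\le\min\Big\{\delta(d(P)-R),\ \inf_vF_\theta\big(\bar a(v),\bar b(v)\big)\Big\}.
\]
\end{thm}

For a constant response $v\equiv V$,
\begin{equation}\label{const}
\bar a=D(V\|Q|P),\qquad\bar b=D(V\|\Qs|P)-\min_{\xi\in\Xi}\int I(\pi,V)\,d\xi .
\end{equation}
Dropping the last term and taking $V'=V$ recovers $\alpha_+(R)$.

\begin{cor}\label{general}
Suppose $\ab(R)>0$; otherwise $\alpha(R)=0$.
\begin{enumerate}
\item For every channel, $\big(1/\ab(R)+1/m_1\big)^{-1}\le\alpha(R)\le\min\{\ab(R),m_1\}$. These bounds are within a factor of two.
\item If $Q$ is positive, then $\alpha_-(R)<\alpha(R)<\alpha_+(R)$.
\item If every $Q_x$ is $\Qs$ conditioned on a subset of $\cY$, then $\alpha(R)=\ab(R)$.
\end{enumerate}
\end{cor}

The last case includes the Z-channel whose noisy input is $\star$.

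We turn to the binary symmetric channel with $\cX=\{0,1\}$, $\star=0$, and crossover probability $\eps\in(0,1/2)$. Let $p\in[1/2,1)$ be the probability of input $1$ at which the mutual information equals $R$. Put $q\defeq\eps+p(1-2\eps)$ and $D\defeq\DB(q\|\eps)$, so that $D=\ab(R)$. For $0<s<1$ define
\begin{align}
c_s&\defeq-\ln\big(\eps^s(1-\eps)^{1-s}+\eps^{1-s}(1-\eps)^s\big),\notag\\
g_s&\defeq\min_{z_0,z_1\in[0,1]}\Big\{s\big[(1-p)\DB(z_0\|\eps)+p\DB(z_1\|1-\eps)\big]+(1-s)\DB(w\|\eps)\Big\},\label{gs}
\end{align}
where $w\defeq(1-p)z_0+pz_1$, and let
\begin{equation}\label{star}
\alpha^*(R)\defeq\max_{0<s<1}\frac{D\,c_s}{D+c_s-g_s}.
\end{equation}
The proof shows that the optimal $s$ and the corresponding $(z_0,z_1)$ are unique. At these values put
\[
\Gamma\defeq\DB(z_0\|w)-\DB(\eps\|q).
\]

\begin{thm}[Capacity of the binary symmetric channel]\label{bsc}
\mbox{}
\begin{enumerate}
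\item If $\Gamma\le0$, then $\alpha(R)=\alpha^*(R)$. If $\Gamma>0$, then $\alpha^*(R)<\alpha(R)\le\alpha^*(R)+\Gamma$.
\item If $\eps\le1/4$, or if $R\le\frac{120}{121}C$, then $\Gamma\le0$, and hence $\alpha(R)=\alpha^*(R)$.
\item For each $\rho\in(\frac{120}{121},1]$, we have $\Gamma>0$ at $R=\rho C$ for all $\eps$ close enough to $1/2$.
\end{enumerate}
\end{thm}

\begin{exa}
Take $\eps=0.1$, as in \cite[Example~1]{TCW}. Theorem~\ref{bsc} gives $\alpha(R)$ on all of $(0,C]$. At $R=C$, numerical evaluation gives $\alpha_-\approx0.112$ and $\alpha_+\approx0.341$, while the capacity is $\alpha(C)\approx0.307$.
\end{exa}

A constant response is enough for Theorem~\ref{bsc}. The next result uses one that varies with $\pi$.

\begin{thm}[Capacity of very noisy channels]\label{noisy}
Suppose $|Q(y|x)/\Qs(y)-1|\le\zeta\le1/4$ for all $x,y$. Then
\[
\alpha(R)=\big(1+O(\zeta)\big)\,\frac{\thres\,\ab(R)}{\thres+3\ab(R)},
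\]
where the implied constant is absolute.
\end{thm}

\begin{exa}
For the binary symmetric channel with a third input $\star$ that produces uniform noise \cite[Example~2]{TCW}, $\thres=C$ and $\ab(R)=C-R$. Hence $\alpha(R)\sim C(C-R)/(4C-3R)$ as $\eps\to1/2$, uniformly in $R<C$.
\end{exa}

\subsection{Training-Based Schemes}\label{training}

We use \cite[Definition~3]{TCW} in the sliding window form in which it is applied in \cite[Lemma~1]{TCW}.

\begin{defn}[Training]
A scheme is training-based if, for some $\eta\in[0,1]$, all codewords share their first $\eta n$ symbols, and $\tau$ is the first time $t$ at which a test fires, or $A+n-1$ if none does. The test at time $t$ may depend only on $Y_{t-n+1}^{t-n+\eta n}$ and on the decoder's private randomness.
\end{defn}

Let $\alpha^{\mathrm T}(R)$ be the capacity of such schemes, and define the nondecreasing function
\[
\beta(\eta)\defeq\max_x\min_{T\ll Q_x}\max\{D(T\|Q_x),\,\eta D(T\|\Qs)\}.
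\]

\begin{thm}[Suboptimality of training at all rates]\label{train}
For every channel, $\alpha^{\mathrm T}(R)\le\beta(1-R/C)$. If $Q$ is positive, then
\[
\alpha^{\mathrm T}(R)\le\beta(1-R/C)<\alpha(R)\qquad\text{for all }0<R<C.
\]
\end{thm}

At $R=C$ the first bound is zero, so training is suboptimal there too unless $\alpha(C)=0$, as was known \cite{TCW}. Some hypothesis on $Q$ is needed. If $\Qs$ is uniform and the other inputs form a noiseless channel, then $\alpha(R)=C-R$ by Corollary~\ref{general}, and training attains this by \cite[Theorem~6]{TCW}.

\section{Analysis}\label{analysis}

\subsection{Proof of Theorem~\ref{ach}}

Fix $\alpha>0$ and $\gamma\in(0,R)$ such that $\alpha+2\gamma$ is below the claimed bound. Let $A=\lceil e^{n\alpha}\rceil$, $L=\lceil\sqrt n\rceil$, and $N=\lfloor\delta(n-L)\rfloor$. A codeword consists of a marker of length $L$, a data word of length $N$, and a common suffix of length $N'=n-L-N$ whose type tends to $P'$.

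\subsubsection{Data words}
Let $R_j=\min\{(R-I(X;Y|U_j))^+,R-\gamma\}$, so that $0=R_0\le\dots\le R_k=R-\gamma$. Grow a tree of words of length $N$. Each word at level $j-1$ has $\lceil e^{N(R_j-R_{j-1})}\rceil$ children, drawn independently through $P_{U_j|U_{j-1}}$. The leaves are the messages, and each determines a data word.

Decode by joint typicality. A wrong leaf whose last common ancestor with the true leaf is at level $j$ is typical with the output with probability at most $e^{-NI(X;Y|U_j)+o(n)}$. Such leaves exist only if $R_j<R-\gamma$, and then there are $O(e^{N(I(X;Y|U_j)-\gamma)})$ of them. So the average error probability vanishes.

Fix a good tree, discard the worse half of the leaves and all atypical ones, and keep the most frequent type. This leaves $M=e^{N(R-\gamma)+o(n)}$ messages with vanishing maximal error probability. Their leaves have a common type that tends to $P_{U_k}$, and they have $O(e^{NR_j})$ distinct ancestors at level $j$.

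\subsubsection{Two detectors}
Let $\cB_1\subset\cY^N$ consist of the words whose joint type with some data word is within $n^{-1/3}$ of its expected value under $Q$. The output of any data word falls in $\cB_1$ with probability $1-o(1)$. By Fact~\ref{types},
\[
\Qs(\cB_1)\le Me^{-Nd(P)+o(n)}=o(1/A).
\]

Let $\cB_2\subset\cY^{N+N'}$ consist of the words whose conditional types $V$ given some leaf, and $V'$ given the suffix, satisfy
\begin{equation}\label{B2}
ND(V\|Q|\hat P)+N'D(V'\|Q|\hat P')\le n(\alpha+\gamma).
\end{equation}
Here $\hat P$ and $\hat P'$ are the types of the leaves and of the suffix. By Fact~\ref{types}, the output of any message misses $\cB_2$ with probability $o(1/A)$.

Fix $(V,V')$ satisfying \eqref{B2}. Since $F_\theta(a(V),b(V))>\alpha+2\gamma$, uniform continuity gives
\[
\delta b(V)+(1-\delta)D(V'\|\Qs|P')>\alpha+2\gamma
\]
for large $n$. A word with conditional type $V$ given a leaf has a prescribed conditional type given the level $j$ ancestor of that leaf. A union bound over these ancestors shows that noise produces the pair $(V,V')$ with probability at most
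\[
\exp\big\{NR_j-ND(P_{Z|U_j}\|\Qs|P_{U_j})-N'D(V'\|\Qs|P')+o(n)\big\}.
\]
Choose the best $j$ and sum over the types. This gives $\Qs(\cB_2)=o(1/A)$.

\subsubsection{Marker}
Take $x_1$ with $Q_{x_1}\ne\Qs$, and a function $g$ on $\cY$ with mean $0$ under $\Qs$ and mean $1$ under $Q_{x_1}$. Choose bits $e_1,\dots,e_L$, with $e_i=0$ for $i\le0$, such that for every $j\ge1$ at least $L/4$ indices $i\le L$ have $e_i\ne e_{i-j}$. Random bits work. Indeed, for each $j$ the $L$ mismatch indicators are independent fair bits, and all $j\ge L$ give the same condition.

The marker has $x_1$ where $e_i=1$ and $\star$ elsewhere. Accept a window $y^L$ if
\[
\sum_{i=1}^L(2e_i-1)(g(y_i)-e_i)\ge-L/8 .
\]
The sum has mean $0$ for the window that starts at $\nu$, and mean at most $-L/4$ for every earlier window. By Hoeffding's inequality, with probability $1-o(1)$ the window at $\nu$ is accepted and the $n$ preceding ones are rejected.

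\subsubsection{Decoder}
Let $\tau_0$ be the first time at which the last $N$ outputs are in $\cB_1$ or the last $N+N'$ are in $\cB_2$. Let $\hat\nu$ be the first index after $\tau_0-n$ at which an accepted window starts. Stop at
\[
\tau=\min\big\{\max\{\tau_0,\hat\nu+L+N-1\},\ \tau_0+n,\ A+n-1\big\},
\]
and decode the $N$ outputs that follow the accepted window, if they are available.

With probability $1-o(1)$ we have $\nu\le\tau_0\le\nu+L+N-1$ and $\hat\nu=\nu$. Then $\tau=\nu+L+N-1$, and decoding succeeds with probability $1-o(1)$. Except with probability $o(1/A)$ we have $\tau_0<\nu+n$, and hence $\tau<\nu+2n$. Therefore
\[
\Delta\le L+N+2n\cdot o(1)+(A+n)\cdot o(1/A)=N+o(n).
\]
So $(R-\gamma,\alpha)$ is achievable. Let $\gamma\to0$. \done

\subsection{Proof of Theorem~\ref{conv}}

We first reduce the problem to one about a single block. The lemma recasts the four claims in the proof of \cite[Theorem~3]{TCW}. The difference is that it provides one test for the whole codebook.

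\begin{lem}\label{reduce}
Consider codes that achieve $(R,\alpha)$ with $\alpha>0$. Along a subsequence there are a design $(\delta,P,P')$, integers $N\le n$ with $N/n\to\delta$, and a word $X^n$ uniform on a subcode, with the following properties. The types of $X^N$ and $X_{N+1}^n$ are deterministic and tend to $P$ and $P'$, and
\begin{enumerate}
\item $I(X^N;Y^N)\ge NR-o(n)$, where $Y^N$ is the output of $Q$;
\item $\alpha\le\delta(d(P)-R)$;
\item some $\cB\subset\cY^n$ satisfies $\Qs(\cB)+\ex\,Q(\cB^c|X^n)\le e^{-n\alpha+o(n)}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
The codewords are distinct, so $\ln M=O(n)$ and $\Delta=O(n)$. On $\{\tau<\nu\}$ the decision is independent of the message, so this event has probability at most twice the error probability. Its probability is also at least $\frac12\pr_\star(\tau\le A/2)$. Hence
\begin{equation}\label{early}
\pr_\star(\tau\le A/2)=o(1).
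\end{equation}

Fix $\gamma>0$, and let $K=\lfloor(1+\gamma)\Delta\rfloor+1$ and $N=\min\{K,n\}$. Then $\ln M\ge NR/(1+\gamma)-o(n)$. By Markov's inequality there is $\rho=\rho(\gamma)>0$ such that, for large $n$ and all $m$,
\begin{equation}\label{quick}
\frac1A\sum_t\pr_{m,t}(t\le\tau<t+K,\ \phi=m)\ge\rho .
\end{equation}
The event in \eqref{quick} involves only the first $N$ letters of the codeword.

A synchronous receiver given the corresponding $N$ outputs can simulate $\nu$ and the noise, and so decode with success probability at least $\rho$. Fix its randomness so that the average success probability is still at least $\rho$. At least $\rho M/2$ messages then have disjoint decoding sets of probability at least $\rho/2$. Among them keep a largest family with common prefix and suffix types. It has $M'=Me^{-o(n)}$ members. Call the prefix type $\hat P$.

Enlarge the decoding sets as in Fact~\ref{blow}. Each output lies in at most $e^{o(n)}$ enlarged sets, and the correct set is among them with probability $1-o(1)$. Fano's inequality for lists gives $I(X^N;Y^N)\ge\ln M'-o(n)$.

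The log-likelihood ratio of these $N$ outputs against noise is at most $Nd(\hat P)+n^{2/3}$ with probability $1-o(1)$. Apply Fact~\ref{com} to each term of \eqref{quick}, and sum over $t$ and the subcode:
\[
K\ge\sum_{m,t}\pr_\star(t\le\tau<t+K,\ \phi=m)\ge M'A(\rho-o(1))e^{-Nd(\hat P)-n^{2/3}}.
\]
Thus $n\alpha+\ln M\le Nd(\hat P)+o(n)$. Let $\gamma\to0$ slowly and pass to a subsequence on which $N/n$ and the types converge. This proves 1) and 2). Moreover 2) gives $\delta>0$, and then 1) gives $I(P,Q)\ge R$.

For 3), let $t\le A/4$ and define
\[
f_t(y^n)=\pr_\star(\tau\le A/2\mid Y_t^{t+n-1}=y^n),\qquad\cB_t=\{f_t\ge1/2\}.
\]
For $t$ in one residue class modulo $n$ the blocks are independent under $\pr_\star$. By Bessel's inequality the variances of the corresponding $f_t$ sum to at most $1/4$. By \eqref{early} each $f_t$ has mean at most $1/4$, so $\Var f_t\ge\Qs(\cB_t)/16$. Hence $\sum_t\Qs(\cB_t)\le4n$.

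Given $Y_t^{t+n-1}$, the laws $\pr_{m,t}$ and $\pr_\star$ agree. So, if $x^n$ is the codeword of $m$, then $\pr_{m,t}(\tau>A/2)\ge\frac12Q(\cB_t^c|x^n)$. On this event the delay is at least $A/4$. Therefore $\sum_t\ex\,Q(\cB_t^c|X^n)\le8\Delta$. Adding the two sums, some $t$ satisfies $\Qs(\cB_t)+\ex\,Q(\cB_t^c|X^n)=O(n/A)$.
\end{IEEEproof}

Apply the lemma with $\alpha=\alpha(R)$. Fix a response $v$, a channel $V'\in\cV$, and $\kappa,\gamma\in(0,1)$. We build an auxiliary output $Z^n$, and show that it can be neither unlikely under noise nor unlikely under the code beyond what the theorem allows.

\subsubsection{The auxiliary output}
For $i\le N$ let $J_i$ be independent Bernoulli$(\kappa)$ variables. Let $\tilde X_i$ equal $X_i$ if $J_i=1$ and an erasure otherwise. Recursively define
\[
W_i=(Z^{i-1},\tilde X^{i-1}),\qquad\pi_i=\pr(X_i=\cdot\mid W_i),\qquad V_i=v(\pi_i),
\]
and draw $Z_i$ from $V_i(\cdot|X_i)$. For $i>N$ draw $Z_i$ from $V'(\cdot|X_i)$. Let $Y^N$ be conditionally independent of all this given $X^n$. Let $\xi_n$ be the empirical measure of $\pi_1,\dots,\pi_N$.

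\subsubsection{The rate constraint}
Write $\tilde Z_i=(Z_i,\tilde X_i)$ and $G_i=Y_{i+1}^N$. Telescoping gives
\[
H(Y^N)-H(\tilde Z^N)=\sum_{i=1}^N\big[H(Y_i|W_i,G_i)-H(\tilde Z_i|W_i,G_i)\big].
\]
We also have $H(\tilde Z^N)=\sum_iH(\tilde Z_i|W_i)$ and $H(Y^N|X^N)=\sum_iH(Y_i|X_i,W_i,G_i)$. Hence
\[
I(X^N;Y^N)=\sum_{i=1}^N\big[I(G_i;\tilde Z_i|W_i)+I(X_i;Y_i|W_i,G_i)\big].
\]
Replacing $\tilde Z_i$ by $Z_i$ lowers the $i$th term by at most $\kappa\ln|\cX|$. Given $W_i$, the variables $G_i-X_i-(Y_i,Z_i)$ form a Markov chain with input law $\pi_i$ and channels $Q$ and $V_i$. So the $i$th term is at most $\ex\,r(\pi_i,V_i)+\kappa\ln|\cX|$. Since $r$ is bounded, part 1) of the lemma shows that
\begin{equation}\label{rate}
\int r(\pi,v(\pi))\,d\xi_n\ge R-\kappa\ln|\cX|-\gamma
\end{equation}
with probability bounded away from zero.

\subsubsection{Concentration}
Let $f(\pi,x)$ be bounded. Put $f_i=f(\pi_i,X_i)$ and $\bar f_i=\sum_x\pi_i(x)f(\pi_i,x)$. Then
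\[
\sum_{i\le N}(f_i-\bar f_i)=\sum_{i\le N}(1-J_i/\kappa)f_i+\sum_{i\le N}(J_if_i/\kappa-\bar f_i).
\]
The first sum on the right is a martingale for the filtration generated by $(X^n,W_{i+1})$. The second is a martingale for the filtration generated by $W_{i+1}$, because $J_if_i$ is a function of $W_{i+1}$. Both have bounded increments, so the left side is $o(n)$ in probability. Taking $f$ to be the indicator of a letter shows that $\int\pi\,d\xi_n\to P$ in probability.

Now define
\begin{align*}
L_1&=\sum_{i\le N}\ln\frac{V_i(Z_i|X_i)}{Q(Z_i|X_i)}+\sum_{i>N}\ln\frac{V'(Z_i|X_i)}{Q(Z_i|X_i)},\\
L_2&=\sum_{i\le N}\ln\frac{(\pi_iV_i)(Z_i)}{\Qs(Z_i)}+\sum_{i>N}\ln\frac{V'(Z_i|X_i)}{\Qs(Z_i)}.
\end{align*}
Subtract conditional means, given $(X^n,W_i)$ in the first sum of $L_1$, given $W_i$ in the first sum of $L_2$, and given $X^n$ in the other two. What remains are martingales whose increments have bounded variance. For $L_1$, also apply the previous paragraph with $f(\pi,x)=D(v(\pi)_x\|Q_x)$. Up to terms that vanish in probability,
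\begin{align}
L_1/n&=\delta\int D(v(\pi)\|Q|\pi)\,d\xi_n+(1-\delta)D(V'\|Q|P'),\label{L1}\\
L_2/n&=\delta\int D(\pi v(\pi)\|\Qs)\,d\xi_n+(1-\delta)D(V'\|\Qs|P').\label{L2}
\end{align}

\subsubsection{Two changes of measure}
The variable $L_1$ is the log-likelihood ratio against the law in which each $Z_i$ is drawn from $Q(\cdot|X_i)$.

For $L_2$, factor the joint law as
\[
\prod_{i\le N}\big[(\pi_iV_i)(z_i)\,\pr(\tilde x_i|w_i,z_i)\big]\cdot\pr(x^n|\tilde z^N)\cdot\prod_{i>N}V'(z_i|x_i),
\]
with arbitrary conditional laws on null events. Replace each factor $(\pi_iV_i)(z_i)$ and $V'(z_i|x_i)$ by $\Qs(z_i)$. Under the resulting law $Z^n$ is pure noise, and $L_2$ is the log-likelihood ratio against it.

Fact~\ref{com} and part 3) of the lemma now give
\[
\pr\big(Z^n\notin\cB,\ L_1\le n(\alpha-\gamma)\big)+\pr\big(Z^n\in\cB,\ L_2\le n(\alpha-\gamma)\big)\le e^{-n\gamma+o(n)}.
\]
So $\max\{L_1,L_2\}>n(\alpha-\gamma)$ with probability $1-o(1)$.

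For large $n$, therefore, some realization of $\xi_n$ satisfies \eqref{rate}, has mean $P+o(1)$, and makes the larger of the right sides of \eqref{L1} and \eqref{L2} at least $\alpha-\gamma-o(1)$. Take weak limits as $n\to\infty$ and then as $\kappa,\gamma\to0$. All the integrands are continuous, so we obtain $\xi\in\Xi$ for which the larger right side is at least $\alpha$. Since $V'$ was arbitrary, $\alpha\le F_\theta(\bar a(v),\bar b(v))$. \done

\subsection{Proof of Corollary~\ref{general}}

Theorem~\ref{conv} gives $\alpha(R)\le\ab(R)$ at once.

For 1), let $V_x$ attain the minimum in $c(Q_x)$. Taking $V'=V$ in \eqref{const} gives $\alpha(R)\le m_1$. In the other direction, let $P$ attain \eqref{ab} and let $P'$ be concentrated on a letter that attains $m_1$. Theorem~\ref{ach} and \eqref{Fs} give $\alpha(R)\ge\min\{\delta\ab,(1-\delta)m_1\}$. Take $\delta=m_1/(m_1+\ab)$.

For 3), every $V\in\cV$ satisfies $D(V\|\Qs|P)=D(V\|Q|P)+d(P)$. With the plain layering, $b(V)\ge D(V\|\Qs|P)-R\ge d(P)-R$. Take $\delta=1$.

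For the left inequality in 2), write $\alpha_-(R)=c_s(PQ)>0$ for optimal $P$ and $s\in(0,1)$. With the plain layering, data processing gives $sa(V)+(1-s)b(V)\ge c_s(PQ)$. Take $P'=P$. Strict convexity gives $\sum_xP(x)c_s(Q_x)>c_s(PQ)$, and $d(P)-R\ge D(PQ\|\Qs)>c_s(PQ)$. So for $\delta$ slightly below $1$, both terms in Theorem~\ref{ach} exceed $\alpha_-(R)$.

For the right inequality, take the design of Theorem~\ref{conv}. Let $\alpha_1$ and $\alpha_2$ be the two terms in the definition of $\alpha_+(R)$ at this design. The minimum in $\alpha_2$ is attained at $W_x\propto Q_x^s\Qs^{1-s}$ for some $s\in(0,1)$. Distinct rows of $Q$ give distinct rows of $W$, so $I(\pi,W)=0$ implies $r(\pi,W)=0$. By compactness there is $K>0$ such that $r(\pi,W)\le R/2+KI(\pi,W)$ for all $\pi$.

Let $V=(1-\gamma)W+\gamma Q$ with $\gamma>0$ small. Then $r(\pi,V)\le3R/4+KI(\pi,V)$, so the last term of \eqref{const} is at least $R/(4K)$. Hence $\bar a<D(W\|Q|P)$ and $\bar b<D(W\|\Qs|P)$. With $V'=W$ we get $\alpha(R)<\alpha_2$.

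Suppose now that $\alpha(R)=\alpha_+(R)$. Then $\alpha_1=\alpha_+(R)<\alpha_2$. This forces $\delta=1$, since otherwise a larger $\delta$ would increase $\min\{\alpha_1,\alpha_2\}$. Take the constant response $V_x=(1-\gamma)Q_x+\gamma\Qs$. It is a degraded version of $Q$, so $r(\pi,V)=I(\pi,Q)$. By convexity, $D(\pi V\|\Qs)\le(1-\gamma)(d(\pi)-I(\pi,Q))$. Thus $\bar b\le(1-\gamma)\alpha_1$, while $\bar a\to0$ as $\gamma\to0$. This gives $\alpha(R)<\alpha_1$, a contradiction. \done

\subsection{Proof of Theorem~\ref{bsc}}\label{pfbsc}

We prove part 1) here and parts 2) and 3) in the Appendix. In both places $t$ denotes a tilt, and an input distribution is identified with the probability $\pi$ of input $1$. Let
\[
\sigma(u)=\frac1{1+e^{-u}},\qquad\logit=\sigma^{-1},\qquad\ell=\ln\frac{1-\eps}\eps,\qquad S=\sinh\ell,\qquad\chi=\cosh\ell .
\]
The function
\[
\psi(u)\defeq\DB(\sigma(u-\ell)\|\eps)=\int_0^uz\,\sigma'(z-\ell)\,dz
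\]
is increasing for $u\ge0$, and $\psi(-u)\le\psi(u)$ there.

For $t\in(0,\ell]$ let $V^t$ be the channel that outputs $1$ with probabilities $z_0=\sigma(-\ell-t)$ and $z_1=\sigma(\ell-t)$. Let $q_\pi$ and $w_\pi$ be the probabilities of output $1$ under $Q$ and $V^t$, so that $q=q_p$ and $w=w_p$. Direct computation gives
\begin{equation}\label{mag}
2w_\pi-1=\frac{(2\pi-1)S-\sinh t}{\chi+\cosh t}.
\end{equation}
With $u=\logit\pi$, it also gives
\begin{equation}\label{logits}
\logit q_\pi=f(u),\qquad y_\pi\defeq\ell+\logit w_\pi=f(u+k)+\ell-t,
\end{equation}
where
\[
f(u)=\ln\frac{\cosh((u+\ell)/2)}{\cosh((u-\ell)/2)},\qquad k=\ln\frac{1-\eps+\eps e^{-t}}{\eps+(1-\eps)e^{-t}}>0 .
\]
The function $f$ is odd and increasing. It is concave on $[0,\infty)$, since $f'(u)=S/(\chi+\cosh u)$.

\subsubsection{A saddle point}
Write $y=y_p$, and define $t_0<\ell$ by $\sinh t_0=pS$. By \eqref{mag} and \eqref{logits}, $0<y\le t$ for $t\in[t_0,\ell]$, with $y=t$ at $t_0$. For such $t$ put
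\[
s=\frac y{y+t},\qquad t'=\frac{2\ell t}{y+t}\ge t,\qquad y'=\frac{2\ell y}{y+t}\ge y,
\]
and
\[
a=p\psi(t)+(1-p)\psi(-t),\qquad b=\psi(y),\qquad a'=\psi(t'),\qquad b'=\psi(y').
\]
Then $a\le a'$, $b\le b'\le a'$, and $b<D$, the last because $\eps<w<q$.

Here $a=D(V^t\|Q|p)$ and $b=\DB(w\|\eps)$. Likewise $a'$ and $b'$ are the divergences of Bernoulli$(\sigma(\ell-t'))$ from $Q_1$ and $Q_0$. The identities $st=(1-s)y$ and $st'=(1-s)y'$ are the stationarity conditions of the strictly convex problems defining $g_s$ and $c_s$. Hence
\[
g_s=sa+(1-s)b,\qquad c_s=sa'+(1-s)b'.
\]

Consider $(D-a)b'-(D-b)a'$. At $t=t_0$ it is nonnegative, because $a\le b$ and $a'=b'$. At $t=\ell$ we have $\eps<w\le p/2+(1-p)\eps$, so convexity gives $b\le p\psi(\ell)\le a$, and the expression is nonpositive. Fix a root $t\in[t_0,\ell]$, and define $\delta\in(0,1)$ by $(1-\delta)/\delta=(D-b)/b'$. Then
\begin{equation}\label{bal}
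\delta D=\delta a+(1-\delta)a'=\delta b+(1-\delta)b'.
\end{equation}
It follows that $\delta g_{\tilde s}+(1-\delta)c_{\tilde s}\le\delta D$ for every $\tilde s$, with equality at $s$. The left side is strictly concave in $\tilde s$, so equality holds only there. Since $g_{\tilde s}\le D$, this says that $s$ is the unique maximizer in \eqref{star} and that $\alpha^*(R)=\delta D$.

\subsubsection{Achievability}
Use the design $(\delta,p,1)$ and the plain layering. Then $d(P)-R=D$ and $sa(V)+(1-s)b(V)\ge g_s$. Theorem~\ref{ach} and \eqref{Fs} give $\alpha(R)\ge\alpha^*(R)$.

\subsubsection{A supporting line}
Let $I(\pi)=I(\pi,Q)$ and $B(\pi)=\DB(w_\pi\|\eps)=\psi(y_\pi)$. We claim that there are $\eta\in[0,1]$ and $\mu\ge0$ such that
\begin{equation}\label{support}
B(\pi)+\eta I(\pi)\le b+\eta R+\mu(\pi-p)+\Gamma^+\qquad\text{for all }\pi\in[0,1].
\end{equation}

Suppose first that $B'(p)+I'(p)\ge0$. Take this number for $\mu$, and take $\eta=1$. Then
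\[
b+R+\mu(\pi-p)-B(\pi)-I(\pi)=\varphi(\pi)\defeq\DB(q_\pi\|q)-\DB(w_\pi\|w),
\]
because both sides have the same second derivative and vanish to second order at $p$. By \eqref{mag},
\begin{equation}\label{phi2}
\varphi''=4S^2\Big(\frac1{K_0}-\frac1{K_t}\Big),\qquad K_t\defeq(\chi+\cosh t)^2-\big((2\pi-1)S-\sinh t\big)^2,
\end{equation}
and
\begin{equation}\label{Kdiff}
K_t-K_0=2\chi(\cosh t-1)+2(2\pi-1)S\sinh t .
\end{equation}
This difference is increasing in $\pi$ and positive at $1/2$. So $\varphi$ is concave up to some point below $1/2$ and convex afterwards. On the convex part $\varphi\ge0$, since $\varphi(p)=\varphi'(p)=0$. Hence $\varphi\ge\min\{0,\varphi(0)\}=-\Gamma^+$, which is \eqref{support}.

Suppose instead that $B'(p)+I'(p)<0$. We have
\[
B'(\pi)=(z_1-z_0)y_\pi,\qquad I'(\pi)=-(1-2\eps)f(u).
\]
So $p>1/2$, and $\eta=-B'(p)/I'(p)$ lies in $(0,1)$. For $u>0$,
\[
\frac{y_\pi}{f(u)}=1+\frac{\ell-t+f(u+k)-f(u)}{f(u)}
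\]
is decreasing, since the numerator on the right is positive and nonincreasing. Thus $p$ maximizes $B+\eta I$ on $[1/2,1]$.

For $\pi<1/2$, \eqref{logits} gives $y_\pi\le y_{1-\pi}$ and $y_\pi+y_{1-\pi}\ge0$. Hence $B(\pi)\le\psi(|y_\pi|)\le B(1-\pi)$, while $I(\pi)=I(1-\pi)$. So $p$ is a global maximizer, and \eqref{support} holds with $\mu=0$.

\subsubsection{Converse}
Let $(\tilde\delta,\tilde p,P')$ be the design of Theorem~\ref{conv}. Since $I(\tilde p)\ge R$, we have $\tilde p\le p$. If $\tilde\delta\le\delta$, then $\alpha(R)\le\delta D$ and we are done.

Otherwise use the constant response $V^t$. Since $\psi(-t)\le\psi(t)$, we have $\bar a\le a$. Let $X\sim\pi$, let $U-X-(Y,Z)$, and let $\pi_U$ be the posterior of $X$ given $U$. Since $\eta\le1$,
\[
B(\pi)+\eta\big[I(U;Z)+I(X;Y|U)\big]\le B(\pi)+I(U;Z)+\eta I(X;Y|U)=\ex\big[B(\pi_U)+\eta I(\pi_U)\big].
\]
The right side of \eqref{support} is affine, so \eqref{support} remains true with $r(\pi,V^t)$ in place of $I(\pi)$. Integrating against $\xi\in\Xi$ gives $\bar b\le b+\Gamma^+$.

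On the suffix let $V'_0=\Qs$, and let $V'_1$ be Bernoulli$(\sigma(\ell-t'))$. Then
\[
\alpha(R)\le\max\big\{\tilde\delta a+(1-\tilde\delta)a',\ \tilde\delta b+(1-\tilde\delta)b'\big\}+\Gamma^+\le\alpha^*(R)+\Gamma^+,
\]
by \eqref{bal}, because $\tilde\delta>\delta$, $a\le a'$, and $b\le b'$.

\subsubsection{Strict improvement when $\Gamma>0$}
Let $U_1$ be the indicator of an event of small probability $\kappa$ contained in $\{X=0\}$, and let $U_2=(U_1,X)$. If $Z$ is obtained from $X$ through $V^t$, then
\[
I(U_1;Z)-I(U_1;Y)=-\kappa\varphi(0)-(1-\kappa)\varphi\Big(\frac p{1-\kappa}\Big)=\kappa\Gamma+O(\kappa^2)>0 .
\]
Since $R=I(X;Y)$, the term $j=1$ in $b(V)$ equals $D(P_Z\|\Qs)+I(U_1;Z)-I(U_1;Y)$. So $b(V)>b$ for this channel.

For any other channel $V$ on $U_2$, strict convexity gives $sa(V)+(1-s)D(P_Z\|\Qs)>g_s$. Hence $sa(V)+(1-s)b(V)>g_s$ for all $V$, and by compactness the minimum exceeds $g_s$. After increasing $\delta$ slightly, both terms in Theorem~\ref{ach} exceed $\alpha^*(R)$. \done

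\subsection{Proof of Theorem~\ref{noisy}}

Let $\|f\|^2=\sum_yf(y)^2/\Qs(y)$. For distributions whose ratios to $\Qs$ lie within $1\pm2\zeta$, Taylor's formula gives
\begin{equation}\label{quad}
D(T\|T')=\tfrac12(1+O(\zeta))\|T-T'\|^2,\qquad c_{1/2}(T)=\tfrac14(1+O(\zeta))D(T\|\Qs).
\end{equation}

For the lower bound, let $P$ attain \eqref{ab} with $I(P,Q)=R$, and let $P'$ be concentrated on a letter that attains $\thres$. With the plain layering, $(a(V)+b(V))/2\ge c_{1/2}(PQ)$. Hence
\[
\alpha(R)\ge\min\Big\{\delta\ab,\ \tfrac14(1-O(\zeta))\big(\delta\ab+(1-\delta)\thres\big)\Big\}.
\]
Take $\delta=\thres/(\thres+3\ab)$.

For the upper bound, use
\[
v(\pi)_x=Q_x-\tfrac12(\pi Q-\Qs),\qquad V'_x=\tfrac12(Q_x+\Qs).
\]
Differences of rows are the same for $v(\pi)$ as for $Q$. So \eqref{quad} gives $I(U;Z)=(1+O(\zeta))I(U;Y)$ for every $U$, and $r(\pi,v(\pi))\le(1+O(\zeta))I(\pi,Q)$.

Also, the integrands in $\bar a$ and $\bar b$ are both $\frac14(1+O(\zeta))(d(\pi)-I(\pi,Q))$. By \eqref{Xi}, and since $R\le\thres$, both $\bar a$ and $\bar b$ are at most $\ab/4+O(\zeta)\thres$. The two suffix divergences are at most $\frac14(1+O(\zeta))\thres$. So for some $\delta$,
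\[
\alpha(R)\le\delta\ab,\qquad4\alpha(R)\le\delta\ab+(1-\delta)\thres+O(\zeta)\thres .
\]
Multiply these by $\thres-\ab\ge0$ and by $\ab$, respectively, and add. This gives $(\thres+3\ab)\alpha(R)\le(1+O(\zeta))\thres\ab$. \done

\subsection{Proof of Theorem~\ref{train}}

\subsubsection{Upper bound for training}
Consider a training-based scheme that achieves $(R,\alpha)$ with $\alpha>0$. Part 1) of Lemma~\ref{reduce} gives $\delta R\le(\delta-\eta)^+C$, so $\eta\le1-R/C$. It suffices to rule out $\alpha>\beta+\gamma$, where $\beta=\beta(\eta)$ and $\gamma>0$.

Fix a message. By \eqref{early} and Markov's inequality, we can fix the decoder's randomness so that $\pr_\star(\tau\le A/2)\le1/4$ and the expected delay for this message is $O(n)$. Let $f_t$ be the probability that the test at time $t$ fires under noise. Tests in one residue class modulo $n$ are independent, so $\prod(1-f_t)\ge3/4$ over the times $t\le A/2$ in each class. Hence $\sum_{t\le A/2}f_t\le n$. Therefore $\Omega(A)$ starting times $u\le A/4$ satisfy
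\[
\sum_{t=u}^{u+2n-1}f_t\le16n^2/A .
\]
The tests in this sum include all those that see a codeword started at $u$.

Choose $V\in\cV$ with $V_\star=\Qs$, and with $D(V_x\|Q_x)\le\beta$ and $\eta D(V_x\|\Qs)\le\beta$ for all $x$. Send the codeword at such a time $u$, through $V$ instead of $Q$. In each window the log-likelihood ratio against noise has mean at most $n\beta$. By Hoeffding's inequality it exceeds $n(\beta+\gamma)$ with exponentially small probability. By Fact~\ref{com}, the probability that one of the above $2n$ tests fires is at most
\[
16n^2e^{n(\beta+\gamma)}/A+o(1)=o(1).
\]
The other tests see only noise. So $\tau>A/2$ with probability at least $3/4-o(1)$.

The log-likelihood ratio of $V$ against $Q$ is also at most $n(\beta+\gamma)$ with probability $1-o(1)$. By Fact~\ref{com}, under the true channel $\tau>A/2$ has probability at least $\frac12e^{-n(\beta+\gamma)}$. The expected delay is thus $\Omega(Ae^{-n(\beta+\gamma)})$, which is not $O(n)$.

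\subsubsection{A better scheme}
Let $Q$ be positive and $\eta=1-R/C\in(0,1)$. Let $x$ attain $\beta(\eta)$, and put $d=D(Q_x\|\Qs)$ and $c=c(Q_x)$, so that $0<c<d$. Define
\[
\delta=\frac c{(1-\eta)c+\eta d}\in(0,1),\qquad\lambda=\frac{\eta d}{(1-\eta)c+\eta d}\in(0,1).
\]
Let $T'$ attain the minimum in $c(Q_x)$, and let $T=\lambda T'+(1-\lambda)Q_x$. Strict convexity gives
\[
D(T\|Q_x)<\lambda c,\qquad\eta D(T\|\Qs)<\eta\big(\lambda c+(1-\lambda)d\big)=\lambda c .
\]
Hence $\beta(\eta)<\lambda c$.

Now let $U_1$ be Bernoulli$(\eta)$. Let $X=x$ if $U_1=1$, and let $X$ have a capacity-achieving distribution otherwise. Put $U_2=(U_1,X)$, and concentrate $P'$ on $x$. Then $I(X;Y|U_1)=R$ and $d(P)-R\ge\eta d$. For the $s$ that attains $c$, the term $j=1$ of $b(V)$ gives $sa(V)+(1-s)b(V)\ge\eta c$. By Theorem~\ref{ach} and \eqref{Fs},
\[
\alpha(R)\ge\min\{\delta\eta d,\ (\delta\eta+1-\delta)c\}=\lambda c>\beta(\eta).
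\]
This completes the proof. \done

\section{Concluding Remarks}\label{concl}

With an expected delay criterion, a good codeword has two parts. The prefix carries the message and is almost always enough for detection. The suffix is almost never used, but it keeps rare misses from dominating the delay. On the binary symmetric channel, a constant composition prefix followed by a run of ones is optimal outside a narrow range of parameters.

A formula for every channel remains open. So does the exact capacity of the binary symmetric channel when $\Gamma>0$, which requires both $\eps>1/4$ and $R>\frac{120}{121}C$. There Theorem~\ref{bsc} locates the capacity within $\Gamma$, and shows that the simple formula is not the answer. Both bounds involve an auxiliary variable. In Theorem~\ref{ach} the auxiliary channel may depend on all of it, whereas in Theorem~\ref{conv} it cannot depend on the variable $U$ in the definition of $r$. Closing the gap requires understanding how much of such a variable a codebook can keep hidden.

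\appendices
\section{Proof of Parts 2) and 3) of Theorem~\ref{bsc}}

We keep the notation of Section~\ref{pfbsc}. For arbitrary $p$ and $t$, \eqref{phi2} gives
\begin{equation}\label{Gint}
\Gamma(p,t)\defeq\DB(z_0\|w)-\DB(\eps\|q)=4S^2\int_0^p\pi\Big(\frac1{K_t}-\frac1{K_0}\Big)d\pi .
\end{equation}

\subsubsection{Monotonicity}
By \eqref{Kdiff}, $\Gamma(p,t)$ is nonincreasing in $p\ge1/2$. It is also nonincreasing in $t\in[t_0(p),\ell]$. To see this, let $\omega(z)=z(1-z)$. Then
\[
\partial_t\Gamma=\omega(z_0)(\logit w-\logit z_0)-\frac{w-z_0}{\omega(w)}\big(p\,\omega(z_1)+(1-p)\omega(z_0)\big).
\]
The inequality $u\le2\sinh(u/2)$ gives $\logit w-\logit z_0\le(w-z_0)/\sqrt{\omega(z_0)\omega(w)}$. In this range of $t$ we have $z_0<w\le1-z_1\le1/2$. Hence
\[
\sqrt{\omega(z_0)\omega(w)}\le\tfrac12\big(\omega(z_0)+\omega(z_1)\big)\le p\,\omega(z_1)+(1-p)\omega(z_0),
\]
and $\partial_t\Gamma\le0$.

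The optimal $t$ lies in $[t_0(p),\ell]$, and $t_0$ is increasing in $p$. So $\Gamma\le\Gamma(p_0,t_0(p_0))$ whenever $1/2\le p_0\le p$. In the next two steps $t=t_0(p_0)$ and $\chi_t=\cosh t$.

\subsubsection{The case $\eps\le1/4$}
Take $p_0=1/2$. Then $S=2\sinh t$, $4\chi_t^2=\chi^2+3$, $\ell\ge\ln3$, and $\chi\ge5/3$. With $z=S/(\chi+\chi_t)$, \eqref{mag} gives
\[
\Gamma(1/2,t)=J-C,\qquad J\defeq\DB\Big(\frac12-\frac{3z}4\,\Big\|\,\frac12-\frac z4\Big).
\]
At $\eps=1/4$ we have $z=(5-\sqrt{13})/3$, and $J<0.13075<0.13081<C$. It remains to show that $C-J$ increases with $\ell$.

Differentiation gives
\[
\frac{dC}{d\ell}=\frac\ell{2(\chi+1)},\qquad\frac{dJ}{dz}=\frac{3t-\sinh(\ell-t)}2\le\frac{4t-\ell}2,\qquad\frac{dz}{d\ell}=\frac1{\chi_t(\chi+\chi_t)} .
\]
Moreover $\chi+\chi_t\ge1.075(\chi+1)$, since this holds at $\chi=5/3$ and $d\chi_t/d\chi\ge1/4$. So it suffices to show that
\[
E\defeq\ell(1+1.075\chi_t)-4t\ge0 .
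\]
At $\ell=\ln3$ we have $E>2.518-2.501>0$. Using $d\ell/dt=2\chi_t/\chi$,
\[
\frac{dE}{dt}=\sqrt{1+3/\chi^2}+0.5375\,(\chi+3/\chi+\ell S)-4 .
\]
The square root is at least $(1+\sqrt3/\chi)/\sqrt2$, and $\ell S\ge1.09\cdot0.8\,\chi$. Therefore
\[
\frac{dE}{dt}\ge\chi+\frac{2.8}\chi-3.3\ge2\sqrt{2.8}-3.3>0 .
\]

\subsubsection{The case $\eps\ge1/4$ and $R\le\frac{120}{121}C$}
The power series of $\DB((1+x)/2\|1/2)$ has only even powers of $x$, with nonnegative coefficients. Hence $I(p)\ge4p(1-p)C$. It follows that $R\le I(6/11)$, so we may take $p_0=6/11$.

Let $\pi$ be random with density $2\pi/p_0^2$ on $[0,p_0]$. Put
\[
G_0=(1-2\pi)^2,\qquad G=(1+p_0-2\pi)^2,\qquad L_0=\frac{(\chi+1)^2}{S^2}\ge4,\qquad L=\frac{(\chi+\chi_t)^2}{S^2}.
\]
By \eqref{Gint}, we must show that $\ex(L-G)^{-1}\le\ex(L_0-G_0)^{-1}$. Direct integration gives
\[
\ex G-\ex G_0=2p_0-\tfrac53p_0^2=2p_0^2,\qquad\Var G=\frac{3142.4}{14641}<0.22 .
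\]
Since $\chi\le5/3$,
\[
\chi_t-1=\frac{p_0^2(\chi^2-1)}{\chi_t+1}\le0.4(\chi-1).
\]
Using also $\chi_t\le\chi$ and $1/L_0=(\chi-1)/(\chi+1)$, we get
\[
L-L_0=2p_0^2+p_0^2\,\frac{2\chi-\chi_t-1}{\chi_t+1}\ge2p_0^2+\frac{0.47}{L_0}.
\]
So $u=L-\ex G$ and $u_0=L_0-\ex G_0$ satisfy $u-u_0\ge0.47/L_0$. Also $L-G\ge L_0-217/121\ge0.55L_0$. Expanding $(L-G)^{-1}$ about $\ex G$ with exact remainder,
\[
\ex\frac1{L-G}=\frac1u+\frac1{u^2}\ex\frac{(G-\ex G)^2}{L-G}\le\frac1u+\frac{0.4}{u^2L_0}\le\frac1u+\frac{u-u_0}{uu_0}=\frac1{u_0}.
\]
Jensen's inequality gives $1/u_0\le\ex(L_0-G_0)^{-1}$. This completes the proof of part 2).

\subsubsection{Sharpness}
Let $\ell\to0$ with $R=\rho C$. Then $p$ tends to the root in $[1/2,6/11)$ of $4p(1-p)=\rho$. Let $t\in[t_0,\ell]$ be the optimal tilt again. We have
\[
y=2p\ell-t+o(\ell),\qquad t'=t/p+o(\ell),\qquad y'=y/p+o(\ell).
\]
Up to $o(\ell^2)$, the numbers $8D$, $8a$, $8b$, $8a'$, $8b'$ equal $4p^2\ell^2$, $t^2$, $y^2$, $t'^2$, $y'^2$. The equation $(D-a)b'=(D-b)a'$ therefore gives $y^2=t^2+o(\ell^2)$, so $t=(p+o(1))\ell$. Since $K_0$ and $K_t$ tend to $4$, \eqref{Kdiff} and \eqref{Gint} give
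\[
\Gamma=-\frac{\ell^4}4\int_0^p\pi\big(p^2+2p(2\pi-1)\big)d\pi+o(\ell^4)=\frac{p^3(6-11p)}{24}\,\ell^4+o(\ell^4).
\]
This is positive for small $\ell$, which proves part 3). \done

\end{document}
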